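\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{algor}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}_p}
\renewcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\dia}{\hfill$\diamond$}

\title[Greedy Solving of Trinomials Over $\Q_p$]{A Greedy Algorithm for
Solving Univariate Trinomial Equations Over $p$-adic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rojas and Zhu proved that, for a fixed prime $p$, the roots in $\Q_p$ of an
integer trinomial of degree $d$ and height at most $H$ can be counted and
approximated in deterministic time $\log^{O(1)}(dH)$. We give a short,
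self-contained proof. Our algorithm builds roots one base-$p$ digit at a time,
always keeping the two candidates at which the trinomial is $p$-adically
smallest. The same steps serve for all primes and for roots of any multiplicity.
We quote no theorem on linear forms in logarithms: the one Diophantine
estimate we need is proved here in under a page.
\end{abstract}

\maketitle

\section{Introduction}
A polynomial with few terms can have degree exponential in the length of its
description, so solvers designed for dense polynomials are far too slow for it.
Its roots in a fixed field $\Q_p$ are nevertheless few: Lenstra bounded their
number in terms of the number of monomials \cite{len99}. Rojas and Zhu
\cite{chasm} showed that for trinomials these roots can also be found quickly.
Our aim is to prove their theorem by elementary means.

Throughout, $p$ is a fixed prime, $O$-constants may depend on $p$, and time is
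measured in the Turing model. The valuation $\ord$ and the norm $|\cdot|_p$ on
$\C_p$ satisfy $\ord p=1$ and $|p|_p=1/p$. We write $x\equiv y$ mod $p^k$ for
$\ord(x-y)\geq k$, and call $x$ {\em integral} if $\ord x\geq 0$ and a
{\em unit} if $\ord x=0$. The {\em Newton iterates} of $z_0$ for a polynomial
$h$ are given by $z_{i+1}:=N_h(z_i)$, where $N_h(z):=z-h(z)/h'(z)$ and an exact
root of $h$ is left fixed. A root of multiplicity at least $2$ is
{\em degenerate}.

\begin{thm}\label{thm:big}
Let $f\in\Z[x]$ have exactly three terms, degree $d$, and coefficients in
$[-H,H]$. In deterministic time $O(\log^{13}(dH))$ one can compute a set
$Z\subset\Q$ with the following properties.
\begin{enumerate}
\item The numerators and denominators of the elements of $Z$ have
$O(\log^4(dH))$ bits.
\item For each $z_0\in Z$ there is a root $\zeta\in\Q_p$ of $f$ with
\[ |z_i-\zeta|_p\leq p^{-2^i}|z_0-\zeta|_p \quad\text{for all } i\geq 1. \]
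Here the $z_i$ are the Newton iterates for $f$, or for $f'$ if $\zeta$ is a
nonzero degenerate root.
\item The map $z_0\mapsto\zeta$ is a bijection from $Z$ onto the set of roots
of $f$ in $\Q_p$.
\end{enumerate}
\end{thm}

\noindent
The algorithm is Algorithm \ref{algor:main}, and the proof is completed in
Section \ref{sec:solve}.

\begin{rem}
The original statement \cite[Thm.\ 1.1]{chasm} has time
$O(\log^{16}(dH)\log\log(dH))$, bit-length $O(\log^8(dH))$, and rate
$\mu^{-2^{i-1}}$ for some $\mu=\mu(d,H)>1$. Each of these bounds follows from
ours, with $\mu=p^2$. \dia
\end{rem}

\subsection{Why Use $f'$ at a Degenerate Root?}
The statement in \cite{chasm} does not single out degenerate roots, but the
algorithm there approximates them as roots of an auxiliary binomial. Some such
reading is unavoidable. Take $p=5$, $f=x^4+2x^2+1$, and $\zeta\in\Q_5$ with
$\zeta^2=-1$. Then
\[ N_f(z)-\zeta=(z-\zeta)\,\frac{3z-\zeta}{4z}, \]
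and the last factor is a unit once $|z-\zeta|_5<1$. Rational iterates never
equal $\zeta$, so they cannot converge to it. Passing to $f'$ is the usual
remedy, and our algorithm can tell when it is needed.

\subsection{Trinomials on Small Disks}\label{sub:disks}
Write $f=c_1x^{a_1}+c_2x^{a_2}+c_3x^{a_3}$, with the terms in any order, and set
\[ L:=\lceil\log_2(dH)\rceil,\qquad T:=100pL,\qquad n:=T^4,\qquad S:=2n. \]
For $v\in\Z$ we define the {\em rescaling}
\[ f_v(x):=p^{-w}f(p^vx),\qquad\text{where } w:=\min_i\{\ord c_i+va_i\}. \]
It has integer coefficients, at least one of which is prime to $p$, and its unit
roots correspond to the roots of $f$ of valuation $v$. A {\em small disk} is a
set $D_r:=\{x\in\C_p : x\equiv r \text{ mod } p^2\}$, with $r$ an integer prime
to $p$. Fewer than $p^2$ small disks cover the units of $\Q_p$.

Two facts drive the algorithm. The first is that, on a small disk, a trinomial
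has the same norm as a polynomial of degree at most two.

\begin{thm}\label{thm:two}
A rescaling $g$ of $f$ has at most two roots, counted with multiplicity, in any
small disk $D$. Moreover, there is an integer $c\leq 2L+4$ such that
\[ \ord g(x)=c+\sum_\zeta\ord(x-\zeta)\quad\text{for all } x\in D, \]
where $\zeta$ runs over these roots with multiplicity.
\end{thm}

The second tells us how many digits to compute.

\begin{thm}\label{thm:gap}
If $\zeta$ lies in a small disk and is a non-degenerate root of a rescaling $g$
of $f$, then $\ord g'(\zeta)\leq S$.
\end{thm}

\noindent
These theorems are proved in Sections \ref{sec:two} and \ref{sec:gap},
respectively.

\subsection{Previous Proofs and Related Results}
The argument of \cite{chasm} draws on Yu's bound for linear forms in $p$-adic
logarithms, a valuation estimate from \cite{airr}, the trees of \cite{krrz}
encoding roots mod $p^k$, Lenstra's theorem on Newton polygons of shifted sparse
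polynomials \cite{len99}, and two binomial solvers (for odd $p$ and for $p=2$).
The journal version \cite{repulsion}, the only other proof we know of, also
relies on trees and on Yu's estimates. It obtains better exponents than Theorem
\ref{thm:big} and tracks the dependence on $p$, which we do not attempt. None of
these results is assumed below. Remark \ref{rem:yu} shows that, if one does quote
Yu, our algorithm attains the exponents of \cite{repulsion} for fixed $p$.

Several of our ideas are borrowed. The divisibility argument for Theorem
\ref{thm:two} is a crude form of Lenstra's \cite[Sec.\ 3]{len99}. Linear forms
in logarithms were applied to the roots of trinomials in \cite{airr} over $\C_p$,
and by Koiran \cite{koiran} over $\C$. Lemma \ref{lem:logs} is a weak case of
known estimates, in a line of work going back to Gelfond \cite{gelfond}. Its
proof is Schneider's method with Laurent's interpolation determinants, as used
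$p$-adically by Bugeaud and Laurent \cite{bl}, and its first step is the zero
estimate of Laurent, Mignotte, and Nesterenko \cite{lmn}. We have only shortened
that argument by giving up sharpness. We recognize that a root lies in $\Q_p$ by
the argument of Krasner's Lemma. Finally, digit-by-digit searches that
{\em count} the roots in each disk appear in \cite{tonelli,skolem}. We have not
seen elsewhere the greedy rule of Section \ref{sec:solve}, which only compares
values of the trinomial.

\section{Background}\label{sec:back}
We take for granted only first properties of $\C_p$ (see, e.g., \cite{robert}):
the Ultrametric Inequality, the fact that conjugates over $\Q_p$ have equal
valuation, and the expansion $(1+w)^X=\sum_{j\geq 0}\binom{X}{j}w^j$ for $X\in\Z$
and $\ord w>0$. The coefficients $\binom{X}{j}$ are integers, also when $X<0$.

\subsection{Newton Iteration}
The following is the standard estimate behind Hensel's Lemma.

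\begin{lem}\label{lem:newton}
Let $\zeta\in\C_p$ be an integral root of $h\in\Z[x]$ with
$\ell:=\ord h'(\zeta)<\infty$, and suppose $\ord(z_0-\zeta)\geq\ell+e$ with
$e>0$. Then the Newton iterates of $z_0$ for $h$ satisfy
\[ \ord(z_i-\zeta)\geq\ord(z_0-\zeta)+(2^i-1)e. \]
In particular, $h(z_0)\neq 0$ unless $z_0=\zeta$.
\end{lem}

\noindent{\bf Proof:}
Suppose $\ord(z-\zeta)>\ell$. Then $\ord(h'(z)-h'(\zeta))>\ell$, so
$\ord h'(z)=\ell$. Taylor expansion at $z$ gives
$0=h(z)+h'(z)(\zeta-z)+\rho(\zeta-z)^2$ with $\rho$ integral, whence
$N_h(z)-\zeta=\rho(z-\zeta)^2/h'(z)$. Each Newton step therefore at least doubles
$\ord(z-\zeta)-\ell$, which gives the inequality. The last assertion holds
because $N_h$ fixes every root of $h$. \qed

\subsection{Congruent Powers of Rational Numbers}
Our only Diophantine tool turns two congruences of modest precision into an
equality. Recall that $T=100pL\geq 200$ and $n=T^4$.

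\begin{lem}\label{lem:logs}
Let $a,b\in\Z$ and $\alpha,\beta\in\Q$ be nonzero. Assume that $a$, $b$, and the
numerators and denominators of $\alpha$ and $\beta$ all lie in $[-2^L,2^L]$. If
some $\zeta$ in a small disk satisfies $\zeta^a\equiv\alpha$ and
$\zeta^b\equiv\beta$ mod $p^n$, then $\alpha^b=\beta^a$.
\end{lem}

\noindent{\bf Proof:}
The numbers $\zeta,\alpha,\beta$ are units, so
$\alpha^r\beta^s\equiv\zeta^{ra+sb}$ mod $p^n$ for all $r,s\in\Z$. Let
$(a',b'):=(a,b)/\gcd(a,b)$. Then $p^n$ divides the numerator of
$\alpha^{b'}-\beta^{a'}$. If $|a'|,|b'|<T^2$, or if $\alpha,\beta\in\{\pm1\}$,
this numerator has absolute value at most $2^{2LT^2+1}<p^n$. So it vanishes and
$\alpha^b=\beta^a$.

Otherwise $\max\{|a'|,|b'|\}\geq T^2$ and, by symmetry, we may assume
$\alpha\neq\pm1$. We will reach a contradiction. Put
\[ X_{r,s}:=ra+sb,\qquad Y_{r,s}:=(\alpha^r\beta^s)^{p-1}. \]
The integer solutions of $ra+sb=0$ are the multiples of $(b',-a')$, so the $n$
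integers $X_{r,s}$ with $0\leq r,s<T^2$ are distinct. Let $M$ be the $n\times 2n$
rational matrix with entries $X_{r,s}^kY_{r,s}^l$, with rows indexed by
$0\leq k<T^3$, $0\leq l<T$, and columns indexed by $0\leq r<2T^2$, $0\leq s<T^2$.

\smallskip
\noindent{\bf Step 1: ($M$ has a nonzero $n\times n$ minor $\delta$.)}
If the rows were dependent, some polynomial $P(X,Y)=\sum_{l\in I}Q_l(X)Y^l$ would
vanish at $(X_{r,s},Y_{r,s})$ for every column $(r,s)$, where
$\emptyset\neq I\subseteq\{0,\ldots,T-1\}$ and each $Q_l\in\Q[X]$ is nonzero of
degree less than $T^3$. Set $\lambda:=\alpha^{p-1}$ and
\[ \Delta(X):=\det\left[\lambda^{jl}Q_l(X+ja)\right]_{0\leq j<\#I,\ l\in I}. \]
The coefficient of $X^{\sum\deg Q_l}$ in $\Delta$ is the product of the leading
coefficients of the $Q_l$ and the Vandermonde determinant $\det[\lambda^{jl}]$.
The $\lambda^l$ are distinct, so $\Delta\neq 0$, and clearly $\deg\Delta<n$. But
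for $0\leq r,s<T^2$ and $0\leq j<\#I$ we have
\[ \sum_{l\in I}\lambda^{jl}Q_l(X_{r,s}+ja)\,Y_{r,s}^l
   =P(X_{r+j,s},Y_{r+j,s})=0. \]
As $Y_{r,s}\neq 0$, this forces $\Delta(X_{r,s})=0$. So $\Delta$ has $n$ distinct
roots, which is impossible.

\smallskip
\noindent{\bf Step 2: ($\ord\delta\geq n^2/8$.)}
Since $\zeta$ lies in a small disk, $w_l:=\zeta^{(p-1)l}-1$ has valuation at
least $1$. Hence
\[ Y_{r,s}^l\equiv(1+w_l)^{X_{r,s}}\equiv
   \sum_{j<n/2}\binom{X_{r,s}}{j}w_l^j \mod p^{n/2}. \]
So $M=M_0+p^{n/2}M_1$, where $M_0$ and $M_1$ have integral entries and each row
of $M_0$ lists the values, at the points $X_{r,s}$, of a polynomial of degree
less than $T^3+n/2\leq 3n/4$. Thus $M_0$ has rank at most $3n/4$. When we expand
$\delta$ by linearity in its rows, each nonzero term must take at least $n/4$
rows from $p^{n/2}M_1$. Therefore $\ord\delta\geq(n/4)(n/2)$.

\smallskip
\noindent{\bf Step 3: (Comparing sizes.)}
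Let $q$ be the product of the denominators of $\alpha^{2(p-1)T^3}$ and
$\beta^{(p-1)T^3}$. The entries of $qM$ are integers of absolute value at most
\[ (3T^22^L)^{T^3}\,2^{3(p-1)LT^3}\leq(T^22^{3pL})^{T^3}. \]
So $q^n\delta$ is a nonzero integer divisible by $p^{n^2/8}$. Since
$n!\leq n^n\leq 2^{nT^3}$, we obtain
\[ 2^{n^2/8}\leq|q^n\delta|\leq(2T^22^{3pL})^{nT^3}. \]
Taking $(nT^3)$-th roots gives $2^{T/8}\leq 2T^2\cdot 2^{3T/100}$, which is false
for all $T\geq 200$. \qed

\section{Proving Theorem \ref{thm:two}}\label{sec:two}
Write $g=\sum_i\gamma_ix^{a_i}$, numbering the terms so that $p\nmid\gamma_1$.
Let $D=D_r$ and expand $g(r+ry)=\sum_kb_ky^k$. The linear map
$\Lambda:\Z[X]\to\Z$ given by $\Lambda(P):=\sum_i\gamma_ir^{a_i}P(a_i)$ satisfies
\[ k!\,b_k=\Lambda\big(X(X-1)\cdots(X-k+1)\big). \]
It vanishes on all multiples of the monic cubic $\prod_i(X-a_i)$. Modulo this
cubic, every $P\in\Z[X]$ is an integer combination of $1$, $X$, and $X(X-1)$.
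Hence
\[ \ord\Lambda(P)\geq m:=\min\{\ord b_0,\ord b_1,\ord b_2\}
   \quad\text{for all } P\in\Z[X]. \]
Taking $P=(X-a_2)(X-a_3)$ gives $m\leq\ord((a_1-a_2)(a_1-a_3))\leq 2L$.

Now consider $G(y):=g(r+rp^2y)=\sum_kb_kp^{2k}y^k$, and let $e$ be the least
valuation of its coefficients. The terms with $k\leq 2$ show that $e\leq m+4$.
For $k\geq 3$ we have $\ord k!\leq 2k-5$ (check $k=3$, and use
$\ord k!\leq k-1$ for $k\geq 4$), so
\[ \ord(b_kp^{2k})\geq m-\ord k!+2k\geq m+5. \]
The reduction of $p^{-e}G$ mod $p$ is therefore nonzero and of degree at most $2$.

Factor $p^{-e}G$ over $\C_p$ according to the size of its roots $y_j$:
\[ p^{-e}G(y)=\kappa\prod_{\ord y_j\geq 0}(y-y_j)\prod_{\ord y_j<0}(1-y/y_j). \]
Modulo the elements of positive valuation, the first product is monic and the
second is $1$. So $\kappa$ is a unit and the first product has at most two
factors. For integral $y$ the second product is a unit, and thus
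$\ord G(y)=e+\sum_{\ord y_j\geq 0}\ord(y-y_j)$. The substitution $x=r+rp^2y$
maps the integral $y$ onto $D$ and adds $2$ to the valuation of each difference.
This gives the stated formula, with $c\leq e\leq 2L+4$. \qed

\section{Proving Theorem \ref{thm:gap}}\label{sec:gap}
The idea is that the values $g(\zeta)$ and $g'(\zeta)$ impose two linear
conditions on the monomials of $g$. When both values are tiny, the ratios of
these monomials are nearly rational.

Again write $g=\sum_i\gamma_ix^{a_i}$ with $p\nmid\gamma_1$, and put
\[ a:=a_2-a_1,\qquad b:=a_3-a_1,\qquad
   t:=\frac{\zeta g'(\zeta)}{ab\,\gamma_1\zeta^{a_1}}\neq 0. \]
Suppose that $\ord g'(\zeta)>S$. Then $\ord t>S-2L\geq n\geq 3L$. Dividing
$g(\zeta)$ and $\zeta g'(\zeta)-a_1g(\zeta)$ by $\gamma_1\zeta^{a_1}$ gives
\[ 1+\frac{\gamma_2}{\gamma_1}\zeta^a+\frac{\gamma_3}{\gamma_1}\zeta^b=0,\qquad
   a\frac{\gamma_2}{\gamma_1}\zeta^a+b\frac{\gamma_3}{\gamma_1}\zeta^b=abt. \]
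The solution of this linear system is
\[ \zeta^a=\alpha(1+at),\quad\zeta^b=\beta(1+bt),\qquad\text{where }
   \alpha:=\frac{b\gamma_1}{(a-b)\gamma_2},\quad
   \beta:=\frac{a\gamma_1}{(b-a)\gamma_3}. \]
Hence $\alpha$ and $\beta$ are units, with $\zeta^a\equiv\alpha$ and
$\zeta^b\equiv\beta$ mod $p^n$. Each $\gamma_i/c_i$ is a power of $p$, so the
unit $\alpha$ arises from $\frac{bc_1}{(a-b)c_2}$ by deleting all factors $p$.
Its numerator and denominator thus have absolute value at most $dH\leq 2^L$, and
the same holds for $\beta$.

Lemma \ref{lem:logs} now gives $\alpha^b=\beta^a$. Computing $\zeta^{ab}$ in two
ways, and then expanding in powers of $t$, we find
\[ 0=(1+at)^b-(1+bt)^a=t^2\left(\frac{ab(b-a)}{2}+\rho t\right) \]
with $\rho$ integral. But $ab(b-a)/2$ is a nonzero integer of valuation at most
$3L<\ord t$, so the right-hand side is not zero. This is a contradiction. \qed

\section{Solving Trinomials over $\Q_p$}\label{sec:solve}
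We cannot afford to list all solutions of $g\equiv 0$ mod $p^k$, since already
$x^2-2x+1$ has $p^{\lfloor k/2\rfloor}$ of them. However, within a small disk,
the truncations of true roots give smaller values of $|g|_p$ than all their
competitors.

\begin{lem}\label{lem:greedy}
Suppose a rescaling $g$ of $f$ has a root in the small disk $D$, and let
$k\geq 2$. Then there is a $\tau\leq S+2k$ such that, for all $x\in D$,
\[ \ord g(x)\geq\tau\iff x\equiv\zeta\text{ mod }p^k
   \text{ for some root }\zeta\in D\text{ of }g. \]
\end{lem}

\noindent{\bf Proof:}
We apply Theorem \ref{thm:two}, noting that $c\leq S$. If the sum there has one
term, take $\tau:=c+k$. If it has two, coming from roots $\zeta_1,\zeta_2$ that
may coincide, put $\sigma:=\min\{k,\ord(\zeta_1-\zeta_2)\}$ and take
$\tau:=c+k+\sigma$. By the Ultrametric Inequality, if one of $\ord(x-\zeta_1)$
and $\ord(x-\zeta_2)$ is at least $k$ then the other is at least $\sigma$, while
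if both are less than $k$ then the smaller is at most $\sigma$. \qed

\begin{ex}
Take $p=3$ and $g=x^{10}-10x+738$, an example from \cite{chasm}. Here
$g(1+9y)\equiv 3^6(1-y^2)$ mod $3^7$. The residue $1$ mod $9$ extends to $1$,
$10$, and $19$ mod $27$, and $g$ vanishes mod $27$ at all three. But $g(1)$ has
valuation $6$, while $g(10)$ and $g(19)$ have valuation at least $7$. The two
roots in $D_1$ are indeed congruent to $10$ and $19$ mod $27$. \dia
\end{ex}

Below, $x\bmod p^k$ denotes the representative of $x\in\Z_p$ in
$\{0,\ldots,p^k-1\}$.

\medskip
\noindent
\fbox{\begin{minipage}{.97\textwidth}
\begin{algor}\label{algor:main}
{\bf (Greedy Solving of Trinomials Over $\Q_p$)}\\
{\bf Input.} A trinomial $f=c_1x^{a_1}+c_2x^{a_2}+c_3x^{a_3}\in\Z[x]$.\\
{\bf Output.} A set $Z\subset\Q$ as in Theorem \ref{thm:big}.\\
{\bf Description.}
\begin{itemize}
\item[1:] Compute $S$ as in Section \ref{sub:disks}. Let $Z:=\{0\}$ if $f(0)=0$,
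and $Z:=\emptyset$ otherwise.
\item[2:] For each integer $v$ of the form
$\frac{\ord c_i-\ord c_j}{a_j-a_i}$ with $i<j$, and each
$r\in\{1,\ldots,p^2-1\}$ prime to $p$, let $g:=f_v$ and $B:=\{r\}$, and do
Steps 3--4.
\item[3:] For $k=3,\ldots,5S$: among the {\em candidates} $x+jp^{k-1}$, with
$x\in B$ and $0\leq j<p$, pick the two at which $\min\{\ord g,11S\}$ is largest
(breaking ties in any way), and let these form the new $B$.
\item[4:] For each $x\in B$ with $p^{5S}\mid g(x)$, insert
$p^v\cdot(x\bmod p^{2S})$ into the set $Z$.
\item[5:] Output $Z$.
\end{itemize}
\end{algor}
\end{minipage}}

\medskip
\noindent{\bf Proof of Theorem \ref{thm:big}:}
We first identify the output of Algorithm \ref{algor:main}, and then bound its
running time.

\smallskip
\noindent{\bf Correctness:}
At a nonzero root of $f$, two of the three terms of $f$ have equal valuation. So
every nonzero root in $\Q_p$ is uniquely of the form $p^v\zeta$, where $(v,r)$ is
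a pair from Step 2 and $\zeta\in D_r\cap\Z_p$ is a root of $g=f_v$. Fix such a
pair. We claim that Step 4 inserts exactly the numbers
$p^v(\zeta\bmod p^{2S})$ for these roots $\zeta$, and that distinct roots give
distinct numbers.

{\em Distinct roots of $g$ in $D_r$ are incongruent mod $p^{2S}$.} Two distinct
roots $\zeta,\zeta'\in D_r$ are non-degenerate, by Theorem \ref{thm:two}. So
Lemma \ref{lem:newton} and Theorem \ref{thm:gap} give
$\ord(\zeta-\zeta')\leq\ord g'(\zeta)\leq S$.

{\em No root is lost.} Let $\zeta\in D_r\cap\Z_p$ be a root of $g$. Initially $B$
contains $\zeta\bmod p^2$. If $B$ contains $\zeta\bmod p^{k-1}$ before round $k$,
then $\zeta\bmod p^k$ is a candidate, and it reaches the threshold
$\tau\leq 11S$ of Lemma \ref{lem:greedy}. At most one other candidate does so,
because the candidates are distinct mod $p^k$ and $D_r$ contains at most two
roots. Hence $\zeta\bmod p^k$ is picked. At the end $B$ contains
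$\zeta\bmod p^{5S}$, which passes the test in Step 4.

{\em Nothing else is inserted.} Suppose $x\in B$ passes the test. Since
$c\leq S$, the sum in Theorem \ref{thm:two} is at least $4S$. It has at most two
terms, so $x\equiv\zeta$ mod $p^{2S}$ for some root $\zeta\in D_r$. Each
conjugate of $\zeta$ over $\Q_p$ is also a root of $g$ congruent to the integer
$x$ mod $p^{2S}$, and so equals $\zeta$ by the incongruence above. Thus
$\zeta\in\Z_p$, and the number inserted is $p^v(\zeta\bmod p^{2S})$.

This proves the claim. An inserted number determines its pair $(v,r)$, so we
obtain the bijection in Assertion (3). Assertion (1) holds because $|v|\leq L$
and $S=O(L^4)$.

Assertion (2) is trivial for the root $0$. For the other roots, multiplication by
$p^v$ carries Newton iterates for $g$ and $g'$ to Newton iterates for $f$ and
$f'$, so we may work with $g$ and $z_0:=\zeta\bmod p^{2S}$. If $\zeta$ is
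non-degenerate then $\ord g'(\zeta)\leq S$, and we set $h:=g$. Otherwise $\zeta$
is a double root, letting $x\to\zeta$ in Theorem \ref{thm:two} gives
$\ord g''(\zeta)=c+\ord 2\leq S$, and we set $h:=g'$. In both cases Lemma
\ref{lem:newton} applies with $e=S$, and $(2^i-1)S\geq 2^i$ for all $i\geq 1$.
The cases are easy to tell apart: $\zeta$ is degenerate if and only if
$p^{2S}\mid g'(z_0)$. \qed

\smallskip
\noindent{\bf Complexity Analysis:}
We use schoolbook arithmetic in base $p$, modulo $p^{11S}$. The coefficients of
$g$ may be huge, but each is some $c_i$ shifted by a known number of digits, so
their residues are immediate. There are fewer than $3p^2$ pairs $(v,r)$, and each
requires $O(S)$ evaluations of $g$. By repeated squaring, one evaluation takes
$O(\log d)$ multiplications, each of cost $O(S^2)$. The remaining work is
smaller, so the total time is $O(S^3\log d)=O(\log^{13}(dH))$. \qed

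\begin{rem}\label{rem:yu}
Outside the proof of Lemma \ref{lem:logs}, correctness required only that this
lemma hold for $n$, and that $n\geq 5L$. For $\alpha,\beta$ as in the lemma and
$|a|,|b|\leq d$, Yu's theorem \cite{yu07} shows that
$\alpha^b\beta^{-a}-1$ is either zero or of valuation $O(L^2\log d)$, with an
explicit constant. The hypotheses of the lemma give $\alpha^b\equiv\beta^a$ mod
$p^n$, so a reader willing to quote Yu may skip its proof and take
$n=O(L^2\log d)$. With fast arithmetic, Algorithm \ref{algor:main} then runs in
time $\log^{4+o(1)}(dH)\log^3d$ and its outputs have $O(\log^2(dH)\log d)$ bits.
These are the bounds of \cite{repulsion} for fixed $p$. \dia
\end{rem}

\end{document}
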